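\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bx}{\mathbf{x}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A soft proof of the equidistribution of Hardy sequences on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis proved that a nil-orbit remains equidistributed when it is sampled along a Hardy field function of polynomial growth that stays logarithmically away from real multiples of integer polynomials. His proof relies on the quantitative equidistribution theorem of Green and Tao. We give a short proof of the full statement that needs no quantitative theory. Along progressions with a suitable variable spacing, the sampled orbit accumulates only on equidistributed polynomial orbits. The only equidistribution results we quote are Weyl's theorem and the classical description of linear nil-orbits.
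\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}
Let $X=G/\Gamma$ be a nilmanifold, that is, the quotient of a nilpotent Lie group by a discrete cocompact subgroup. Every orbit $(b^nx)_{n\in\N}$ is equidistributed in its closure. Frantzikinakis \cite{Fr09} showed that the limiting distribution is unchanged if $n$ is replaced by $[n^{3/2}]$, by $[n\log n]$, or by $[a(n)]$ for any Hardy field function $a$ of polynomial growth that keeps far enough from polynomials. The case of the circle goes back to Boshernitzan \cite{Bo94}; see \cite{Re} for a recent new proof of that case.

The argument of \cite{Fr09} replaces $a$ by a Taylor polynomial on each of a sequence of long intervals. These polynomials vary with the interval and their leading coefficients tend to zero. One therefore needs estimates for finite pieces of polynomial nil-orbits, and these come from the deep theorem of Green and Tao \cite{GT}. The extension to several functions by Tsinas \cite{Ts2} rests on the same theorem. Richter \cite{Ri} developed a qualitative approach by van der Corput induction, but for Ces\`aro averages it imposes conditions on the derivatives of $a$ that exclude functions such as $t\log t$. We know of no earlier proof of the full result that avoids \cite{GT}.

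Our proof looks at $a$ along the progressions $n+rq(n)$, with $r$ fixed and $n\to\infty$. Unless $a$ is within $O(\log t)$ of a polynomial, which is an easier case, the spacing $q(n)$ can be chosen so that
\[
a(n+rq(n))=cr^d+(\text{terms of lower degree in } r)+o(1),
\]
where the constant $c$ is \emph{ours to choose}, up to sign. We have no control over the lower terms and need none, because polynomial orbits of bounded degree form a compact set. For generic $c$, every orbit that arises in the limit $n\to\infty$ is equidistributed. Dominated convergence then finishes the proof.

Several ingredients are borrowed. The use of Taylor polynomials and the treatment of integer parts come from \cite{Fr09}. Passing to progressions in order to normalize a leading coefficient is a device from the seminorm estimates in \cite{Fr10} and \cite{Ts1}. For $q=1$, our limit laws are the Furstenberg systems that were studied on the circle in \cite{Fr22}. Turning a polynomial orbit into a linear one is an idea of Furstenberg for tori and of Leibman \cite{Le} for nilmanifolds (see also \cite{HK}). What we add is the observation that a generic choice of $c$ allows one to pass to the limit first and average afterwards.

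\subsection{Equidistribution results}
We write $\H$ for the union of all Hardy fields. The following are Theorems 1.1--1.3 of \cite{Fr09}. The main one is Theorem~\ref{T:main}, and the other two are derived with the same tools.

\subsubsection{A single nil-orbit}
Call a real sequence $(s_n)$ \emph{pointwise good for nilsystems} if $(b^{s_n}x)$ has a limiting distribution whenever $X=G/\Gamma$ is a nilmanifold with $G$ connected and simply connected, $b\in G$, and $x\in X$. For $a\in\H$ consider the conditions
\begin{itemize}
\item[(A)] $|a(t)-cp(t)|\succ\log t$ for all $c\in\R$ and $p\in\Z[t]$;
\item[(B)] $a(t)-cp(t)$ has a finite limit for some $c\in\R$ and $p\in\Z[t]$;
\item[(C)] $a(t)-t/m\ll\log t$ for some non-zero $m\in\Z$.
\end{itemize}

\begin{theorem}\label{T:good}
Let $a\in\H$ have polynomial growth.

Then $([a(n)])$ is pointwise good for nilsystems exactly when (A), (B) or (C) holds, and $(a(n))$ is pointwise good for nilsystems exactly when (A) or (B) holds.
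\end{theorem}

\begin{remark}
The statement in \cite{Fr09} allows (C) for the real sequence as well. This case has to be removed, since $n+\log n$ has no limiting distribution modulo $1$.
\end{remark}

\begin{theorem}\label{T:main}
Let $a\in\H$ have polynomial growth and satisfy (A). Let $X=G/\Gamma$ be a nilmanifold, $b\in G$, and $x\in X$.

$(i)$ If $G$ is connected and simply connected, then $(b^{a(n)}x)_{n\in\N}$ is equidistributed in $\overline{\{b^sx\colon s\in\R\}}$.

$(ii)$ For arbitrary $G$, the sequence $(b^{[a(n)]}x)_{n\in\N}$ is equidistributed in $\overline{\{b^nx\colon n\in\N\}}$.
\end{theorem}

\subsubsection{Several nil-orbits}
\begin{theorem}\label{T:several}
Let $a_1,\dots,a_\ell$ lie in one Hardy field, have pairwise different growth rates, and satisfy $t^{k_i}\log t\prec a_i(t)\prec t^{k_i+1}$ with $k_i\in\N$. Let $X_i=G_i/\Gamma_i$ be nilmanifolds, $b_i\in G_i$, and $x_i\in X_i$.

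$(i)$ If all $G_i$ are connected and simply connected, then $(b_1^{a_1(n)}x_1,\dots,b_\ell^{a_\ell(n)}x_\ell)$ is equidistributed in $\prod_i\overline{\{b_i^sx_i\colon s\in\R\}}$.

$(ii)$ For arbitrary $G_i$, the sequence $(b_1^{[a_1(n)]}x_1,\dots,b_\ell^{[a_\ell(n)]}x_\ell)$ is equidistributed in $\prod_i\overline{\{b_i^nx_i\colon n\in\N\}}$.
\end{theorem}

The theorem on random sequences in \cite{Fr09} is independent of these results and is not treated here.

\subsection{Structure of the article}
Section~\ref{S:background} lists the standard facts we use. Section~\ref{S:model} contains two elementary lemmas and shows how they work on the circle. The proof of Theorem~\ref{T:main} is completed in Sections~\ref{SS:poly} and~\ref{SS:main}. Theorems~\ref{T:good} and~\ref{T:several} are proved in Sections~\ref{SS:good} and~\ref{S:several}.

\subsection{Notational conventions}
We put $\N=\{1,2,\dots\}$, $\T=\R/\Z$, $e(t)=e^{2\pi it}$, and $\E_{n\le N}=\frac1N\sum_{n=1}^N$. The integer and fractional parts of $t$ are $[t]$ and $\{t\}$. The relations $f\prec g$ and $f\ll g$ mean that, as $t\to\infty$, the ratio $f/g$ tends to zero or stays bounded, respectively. Polynomial growth means $a\prec t^d$ for some $d\in\N$. The symbol $o(1)$ refers to $n\to\infty$ with everything else fixed. The space $X^\N$ carries the product topology.

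\section{Background on Hardy fields and nilmanifolds}\label{S:background}

\subsection{Hardy fields}
A Hardy field is a field of germs at $+\infty$ of real functions that is closed under differentiation. Any Hardy field can be enlarged to one that contains $\R$, $t$ and $\log t$ (see \cite{Bo81,Bo94}). Its elements are eventually monotone, eventually of constant sign, and have limits in $[-\infty,\infty]$.

\begin{lemma}\label{L:Hardy}
Let $a\in\H$ satisfy $a\prec t^d$ with $d\in\N$.

Then one of the following holds:

$(i)$ Eventually $|a^{(d)}(t)|$ decreases to $0$ and $t^d|a^{(d)}(t)|$ increases to $\infty$.

$(ii)$ $a=p+h$, where $p\in\R[t]$ has degree less than $d$ and $h'\ll1/t$. In particular $h\ll\log t$.
\end{lemma}

\begin{proof}
The limit of $a^{(d)}$ is $0$, since otherwise $d$ integrations would contradict $a\prec t^d$. So $(i)$ holds unless $a^{(d)}\ll t^{-d}$. Now if $f^{(k)}\ll t^{-k}$ with $k\ge2$, then $f^{(k-1)}$ has a finite limit $C$, and $f^{(k-1)}-C\ll t^{-(k-1)}$. Subtracting $Ct^{k-1}/(k-1)!$ from $f$ thus gives the same hypothesis with $k-1$ in place of $k$. Doing this for $k=d,\dots,2$ yields $(ii)$.
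\end{proof}

\subsection{Nilmanifolds}
Let $X=G/\Gamma$ be a nilmanifold with Haar probability measure $m_X$. If $G$ is connected and simply connected, then $\exp\colon\fg\to G$ is a diffeomorphism and we set $b^s=\exp(s\log b)$ for $s\in\R$. We use the following classical facts. The first is already needed to make sense of Theorem~\ref{T:main}.

\smallskip
(\emph{Linear orbits}; \cite{Les}, \cite{Ra}, \cite[Section 2]{Le}, \cite[Chapter 11]{HK}.) For $b\in G$ and $x\in X$, the closure of $\{b^nx\colon n\in\N\}$ is a sub-nilmanifold $Hx$, where $H$ is a closed subgroup containing $b$. The $H$-invariant probability measure on $Hx$ is the only $b$-invariant one, so every orbit in $Hx$ is equidistributed there. If $G$ is connected and simply connected, the same holds for the flow $(b^s)_{s\in\R}$, with $H$ connected and simply connected.

\smallskip
(\emph{Lattices}; \cite[Chapter II]{Rag}.) Let $G$ be connected and simply connected, with lower central series $G=G_1\supset G_2\supset\cdots$. A discrete subgroup is cocompact if and only if its logarithms span $\fg$. If $\Gamma$ is discrete and cocompact, then $\Gamma\cap G_j$ is cocompact in $G_j$.

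\smallskip
(\emph{Lifting}; \cite[Section 1]{Le}.) Given $b\in G$, $x\in X$ and $F\in C(X)$, there is a nilmanifold $\tilde X=\tilde G/\tilde\Gamma$ with $\tilde G$ connected and simply connected, together with $\tilde b\in\tilde G$, $\tilde x\in\tilde X$ and $\tilde F\in C(\tilde X)$, such that $F(b^nx)=\tilde F(\tilde b^n\tilde x)$ for all $n\in\Z$.

\smallskip
(\emph{Weyl's theorem}.) If $\varphi\in\R[t]$ has an irrational non-constant coefficient, then $\E_{r\le R}\,e(\varphi(r))\to0$.

\smallskip
Suppose that $G$ is connected and simply connected. The \emph{horizontal characters} of $X$ are the characters of the torus $G/G_2\Gamma$, viewed as functions on $X$. There are countably many. Each has the form $\chi(g\Gamma)=e(\eta(g))$ for a continuous homomorphism $\eta\colon G\to\R$, so
\begin{equation}\label{E:freq}
\chi(b^sx)=e(\beta s)\chi(x),\qquad\text{where }\beta=\eta(b).
\end{equation}
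If $\{b^sx\colon s\in\R\}$ is dense and $\chi$ is non-trivial, then $\beta\ne0$.

\section{A model equidistribution result}\label{S:model}

A \emph{spacing} is an eventually non-decreasing function $q\colon\N\to\N$ with $q(n)\prec n$. Given a spacing and a sequence $(x_n)$ in a compact metric space $X$, put
\[
\bx_n=(x_{n+rq(n)})_{r\in\N}\in X^\N .
\]
A \emph{limit law} is a weak limit of the measures $\E_{n\le N}\delta_{\bx_n}$ along a subsequence. Every limit law is carried by the set of accumulation points of $(\bx_n)$.

\begin{lemma}\label{L:sampling}
Let $\mu$ be a probability measure on $X$. Suppose that for every limit law $\nu$, the sequence $y=(y_r)_{r\in\N}$ is equidistributed with respect to $\mu$ for $\nu$-almost every $y$.

Then $(x_n)$ is equidistributed with respect to $\mu$.
\end{lemma}

\begin{proof}
Fix $r$. Apart from finitely many $n$, the map $n\mapsto n+rq(n)$ is strictly increasing and sends $[1,N]$ into $[1,N+rq(N)]$. As $q(N)\prec N$, for $F\in C(X)$ we get
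\[
\E_{n\le N}F(x_{n+rq(n)})-\E_{n\le N}F(x_n)\to0 .
\]
So if $\nu$ is the limit law along $(N_i)$, then for every $R$ we have
\[
\lim_{i\to\infty}\E_{n\le N_i}F(x_n)=\int\E_{r\le R}F(y_r)\,d\nu(y).
\]
By dominated convergence the right side tends to $\int F\,d\mu$ as $R\to\infty$. This suffices, because every sequence of integers tending to infinity has a subsequence that defines a limit law.
\end{proof}

\begin{lemma}\label{L:spacing}
Let $a$ be as in case $(i)$ of Lemma~\ref{L:Hardy}, and let $c\neq0$ have the eventual sign of $a^{(d)}$.

Then there are a spacing $q$ and real polynomials $w_n$ of degree less than $d$ such that
\[
a(n+rq(n))=cr^d+w_n(r)+o(1)\qquad\text{for every }r\in\N.
\]
\end{lemma}

\begin{proof}
Write $u=a^{(d)}$ and, for large $n$, let
\[
q(n)=\big\lceil(d!\,c/u(n))^{1/d}\big\rceil .
\]
Since $|u|$ decreases to $0$, the function $q$ is eventually non-decreasing and $q(n)^du(n)\to d!\,c$. Since $t^d|u(t)|\to\infty$, we have $q(n)\prec n$. Let $w_n(r)=\sum_{j<d}a^{(j)}(n)q(n)^jr^j/j!$. Taylor's formula gives
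\[
a(n+rq(n))=w_n(r)+\frac{q(n)^du(\xi)}{d!}\,r^d,\qquad n\le\xi\le n+rq(n).
\]
The two monotonicity assumptions give $(n/\xi)^d\le u(\xi)/u(n)\le1$. Hence $u(\xi)/u(n)\to1$, and the last term tends to $cr^d$.
\end{proof}

\begin{example}
Take $a(t)=t\log t$, $d=2$, and an irrational $c>0$. Then $q(n)=\lceil\sqrt{2cn}\,\rceil$ and
\[
a(n+rq(n))=cr^2+q(n)a'(n)\,r+a(n)+o(1).
\]
Let $x_n=a(n)\bmod1$. By compactness of $\T^2$, every accumulation point of $(\bx_n)$ has the form $(cr^2+\theta_1r+\theta_0)_{r\in\N}$, and it is equidistributed by Weyl's theorem. Lemma~\ref{L:sampling} now shows that $(n\log n)$ is equidistributed modulo $1$.
\end{example}

\section{Single nil-orbits and Hardy sequences}\label{S:single}

\subsection{A compact space of polynomial orbits}\label{SS:poly}
To repeat the last argument on a nilmanifold, we need substitutes for the compactness of $\T^2$ and for Weyl's theorem. Both come from one construction. The equidistribution criterion below is Leibman's \cite{Le}; we include its short derivation from the linear case.

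\begin{proposition}\label{P:poly}
Let $X=G/\Gamma$ be a nilmanifold with $G$ connected and simply connected, and let $d\in\N$.

Then there is a compact set $Y\subset X^\N$ with the following properties:

$(i)$ $Y$ contains $(b_1^{p_1(r)}\cdots b_\ell^{p_\ell(r)}x)_{r\in\N}$ whenever $b_i\in G$, $x\in X$, and the $p_i$ are real polynomials of degree at most $d$.

$(ii)$ Every $y\in Y$ has a limiting distribution. It equals $m_X$ if $\E_{r\le R}\,\chi(y_r)\to0$ for every non-trivial horizontal character $\chi$.
\end{proposition}

\begin{proof}
Let $\fg=\fg_1\supset\dots\supset\fg_{\kappa+1}=0$ be the lower central series, and let
\[
\fp=\operatorname{span}\{t^iv\colon v\in\fg_j,\ 1\le j\le\kappa,\ 0\le i\le jd\}.
\]
As $[\fg_j,\fg_k]\subset\fg_{j+k}$, this space of $\fg$-valued polynomials is a finite dimensional nilpotent Lie algebra. By the Baker--Campbell--Hausdorff formula, its simply connected group $P$ consists of the maps $t\mapsto\exp f(t)$, $f\in\fp$, multiplied pointwise.

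Let $\Lambda=\{g\in P\colon g(\Z)\subset\Gamma\}$. This subgroup is discrete, since $g$ is determined by $g(0),\dots,g(\kappa d)$. It contains the maps $t\mapsto\gamma^{t^i}$ with $\gamma\in\Gamma\cap G_j$ and $i\le jd$, whose logarithms span $\fp$. So $P/\Lambda$ is compact. Its continuous image
\[
Y=\{(g(r)\Gamma)_{r\in\N}\colon g\in P\}
\]
is compact too. Property $(i)$ holds because $P$ contains the constant maps and the maps $t\mapsto b_i^{p_i(t)}$.

The shift $(\sigma g)(t)=g(t+1)$ is an automorphism of $P$ that preserves $\Lambda$. The resulting group $P\rtimes\Z$ is nilpotent. Indeed, it lies in the connected group $P\rtimes\R$ defined by all real shifts, whose Lie algebra is $\fp\oplus\R D$ with $D=d/dt$. There an iterated bracket vanishes as soon as it involves more than $\kappa$ elements of $\fp$ or more than $\kappa^2d$ copies of $D$. Thus $\sigma$ acts as a translation on the nilmanifold
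\[
P/\Lambda=(P\rtimes\Z)/(\Lambda\rtimes\Z).
\]

Define $\pi\colon P/\Lambda\to X$ by $\pi(g\Lambda)=g(0)\Gamma$. Every $y\in Y$ has the form $y_r=\pi(\sigma^rw)$ with $w\in P/\Lambda$. The linear orbit $(\sigma^rw)$ is equidistributed in a sub-nilmanifold $Hw$. Hence $y$ has a limiting distribution $\mu$, the image under $\pi$ of the $H$-invariant measure on $Hw$. The identity component $H^\circ$ lies in $P$ and has countable index in $H$. So $\mu$ is invariant under the connected group $L=\{g(0)\colon g\in H^\circ\}$, and it is carried by countably many $L$-orbits.

Under the hypothesis in $(ii)$, the projection of $\mu$ to the torus $G/G_2\Gamma$ is Haar measure. The image of $L$ in the vector space $G/G_2$ is a subspace. If it were proper, every $L$-orbit would project to a null set of the torus, which is impossible. So the Lie algebra of $L$ maps onto $\fg/\fg_2$, and since $\fg$ is nilpotent it equals $\fg$. Therefore $L=G$ and $\mu=m_X$.
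\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:main}

\begin{proof}[Proof of part $(i)$]
Replacing $X$ by the closure of $\{b^sx\colon s\in\R\}$, we may assume that this orbit is dense. Let $B\subset\R\setminus\{0\}$ be the countable set of numbers $\beta$ that \eqref{E:freq} attaches to the non-trivial horizontal characters. Fix $d\in\N$ with $a\prec t^d$. We first find a spacing $q$ and real polynomials $p_n$ of degree at most $d$ such that
\begin{equation}\label{E:approx}
a(n+rq(n))=p_n(r)+o(1)\qquad\text{for every }r\in\N,
\end{equation}
and such that the following holds.
\begin{itemize}
\item[$(*)$] For each $\beta\in B$ there are $k,Q\in\N$ and $\alpha\notin\Q$ such that, for all $n$, the coefficient of $r^k$ in $\beta p_n(r)$ lies in $\alpha+\frac1Q\Z$.
\end{itemize}

In case $(i)$ of Lemma~\ref{L:Hardy}, choose $c$ of the required sign with $c\beta\notin\Q$ for all $\beta\in B$. This excludes only countably many values. Lemma~\ref{L:spacing} gives \eqref{E:approx} with $p_n(r)=cr^d+w_n(r)$, and $(*)$ holds with $k=d$ and $\alpha=c\beta$.

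In case $(ii)$ we have $a=p+h$ with $h'\to0$, so \eqref{E:approx} holds with $q=1$ and $p_n(r)=p(n+r)+h(n)$. Let $\beta\in B$. The polynomial $\beta p$ has an irrational non-constant coefficient, since otherwise $p-p(0)$ would be a real multiple of an integer polynomial, contrary to (A). Let $\alpha t^k$ be the highest term of $\beta p$ with an irrational coefficient, and let $Q$ be a common denominator of the higher coefficients. Then $(*)$ follows from the binomial theorem.

Now put $x_n=b^{a(n)}x$, and let $y=\lim_i\bx_{n_i}$ be an accumulation point of $(\bx_n)$. As $s\to0$, the maps $z\mapsto b^sz$ tend uniformly to the identity on $X$. So \eqref{E:approx} gives
\[
y_r=\lim_{i\to\infty}b^{p_{n_i}(r)}x\qquad\text{for every }r\in\N,
\]
and $y$ belongs to the compact set $Y$ of Proposition~\ref{P:poly}. Let $\chi$ be a non-trivial horizontal character, and let $\beta\in B$ be as in \eqref{E:freq}. Along a further subsequence the coefficients of $\beta p_{n_i}$ converge modulo $1$, say to those of $\varphi\in\R[t]$. Then $\chi(y_r)=e(\varphi(r))\chi(x)$. By $(*)$, the coefficient of $r^k$ in $\varphi$ lies in $\alpha+\frac1Q\Z$, so it is irrational. Weyl's theorem gives $\E_{r\le R}\,\chi(y_r)\to0$.

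By Proposition~\ref{P:poly}, every accumulation point $y$ is therefore equidistributed in $X$. By Lemma~\ref{L:sampling}, so is $(x_n)$.
\end{proof}

\begin{proof}[Proof of part $(ii)$]
Let $F\in C(X)$. We must show that the averages of $F(b^{[a(n)]}x)$ and of $F(b^nx)$ have the same limit. By lifting, we may assume that $G$ is connected and simply connected. Consider the flow of $(1,b)\in\R\times G$ on the nilmanifold $\T\times X$. Let $Z$ be the closure of the orbit $z(s)=(s\bmod1,\,b^sx)$, and define
\begin{equation}\label{E:Psi}
\Psi(t,x')=F(b^{-\{t\}}x'),\qquad\text{so that}\quad\Psi(z(s))=F(b^{[s]}x).
\end{equation}
The function $\Psi$ is bounded, and it is continuous outside $\{0\}\times X$. This set is $m_Z$-null, because $m_Z$ projects to Lebesgue measure on $\T$. Both $(z(a(n)))_{n\in\N}$, by part $(i)$, and $(z(s))_{s\ge0}$ are equidistributed in $Z$. Hence
\[
\lim_{N\to\infty}\E_{n\le N}F(b^{[a(n)]}x)=\int\Psi\,dm_Z
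=\lim_{N\to\infty}\frac1N\int_0^NF(b^{[s]}x)\,ds=\lim_{N\to\infty}\E_{n\le N}F(b^nx).\qedhere
\]
\end{proof}

\begin{remark}
Hardy fields entered only through Lemma~\ref{L:Hardy}. The conclusions of Theorem~\ref{T:main} thus hold for every $C^d$ function that satisfies case $(i)$ of that lemma.
\end{remark}

\subsection{Proof of Theorem~\ref{T:good}}\label{SS:good}
Condition (A) is sufficient for both sequences by Theorem~\ref{T:main}.

Assume (B), so that $a=f+o(1)$ with $f\in\R[t]$. Then $(a(n))$ is pointwise good by Proposition~\ref{P:poly}. If $f$ has an irrational non-constant coefficient, then the limiting distribution of $z(a(n))$ gives no mass to $\{0\}\times X$, and \eqref{E:Psi} shows that $([a(n)])$ is pointwise good. Otherwise let $Q$ be a common denominator of the non-constant coefficients. Since $a-f$ has eventually constant sign, each of the sequences $[a(Qn+i)]$, $0\le i<Q$, is eventually a polynomial in $n$. Proposition~\ref{P:poly} applies to each of them.

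Assume (C), and write $a(t)=t/m+h(t)$ and $q=|m|$. As $h$ is eventually monotone and $h\ll\log t$, the integer $[qh(n)]$ changes value $O(\log N)$ times for $n\le N$. So $[a(n+q)]=[a(n)]+\epsilon$ outside a set of density zero, where $\epsilon$ is the sign of $m$. Take $x_n=b^{[a(n)]}x$ and the constant spacing $q$. Every limit law is then carried by orbits of $b^{\epsilon}$ inside $\overline{\{b^nx\colon n\in\N\}}$. All such orbits are equidistributed in that set, so Lemma~\ref{L:sampling} applies.

Necessity concerns only the circle. For integer parts we quote, as does \cite{Fr09}, the following result of \cite{BKQW}: if $a\in\H$ has polynomial growth and $\E_{n\le N}\,e(\theta[a(n)])$ converges for every $\theta\in\R$, then (A), (B) or (C) holds. For the real sequence, suppose that (A) and (B) both fail. Then $a=cp+h$ with $c\ne0$, $p\in\Z[t]$ (possibly zero), and $1\prec h\ll\log t$. By l'H\^opital's rule, $h'\ll1/t$. The sequence $e(a(n)/c)=e(h(n)/c)$ diverges and has increments $O(1/n)$. By Hardy's Tauberian theorem, its Ces\`aro means diverge too. \qed

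\section{Several nil-orbits and Hardy sequences}\label{S:several}

\begin{proof}[Proof of Theorem~\ref{T:several}]
For $(i)$ we may assume that each orbit $\{b_i^sx_i\colon s\in\R\}$ is dense in $X_i$. Let $X=\prod_iX_i$, let $(v_n)$ be the sequence in the statement, and take the spacing $q=1$. Since $a_i^{(k_i+1)}\to0$, we have $a_i(n+r)=p_{i,n}(r)+o(1)$, where $p_{i,n}$ is the Taylor polynomial of degree $k_i$. As in Section~\ref{SS:main}, every accumulation point $y$ of $\mathbf v_n=(v_{n+r})_{r\in\N}$ lies in the set $Y$ of Proposition~\ref{P:poly} with $d=\max_ik_i$. Moreover, for each horizontal character $\chi$ we have $\chi(y_r)=e(\varphi(r))$ for some $\varphi\in\R[t]$.

Fix a limit law $\nu$ and a non-trivial $\chi$. By \eqref{E:freq}, $\chi(v_n)$ is a constant multiple of $e(f(n))$, where $f=\sum_i\beta_ia_i$ and some $\beta_i$ is non-zero. The growth rates are different, so $t^k\log t\prec f\prec t^{k+1}$ for some $k\in\N$. By l'H\^opital's rule, $\log t\prec f^{(k)}\prec t$ and $f^{(k+1)}\to0$. In particular, $(f^{(k)}(n))$ is equidistributed modulo $1$ by Theorem~\ref{T:main}. Consider the continuous function
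\[
\Theta(y)=\prod_{j=0}^k\chi(y_{j+1})^{(-1)^{k-j}\binom kj}
\]
on $X^\N$. With $\Delta$ the forward difference operator, we have
\[
\Theta(\mathbf v_n)=e(\Delta^kf(n+1))=e(f^{(k)}(n)+o(1)).
\]
So $\Theta$ is uniformly distributed on the unit circle under $\nu$. Hence, for $\nu$-almost every $y$, the number $\Theta(y)=e(\Delta^k\varphi(1))$ is not a root of unity, and $\varphi$ has an irrational non-constant coefficient. There are only countably many $\chi$. By Weyl's theorem and Proposition~\ref{P:poly}, $\nu$-almost every $y$ is equidistributed in $X$. Lemma~\ref{L:sampling} gives $(i)$.

For $(ii)$ it is enough to consider functions $F_1\otimes\dots\otimes F_\ell$ with $F_i\in C(X_i)$. Lift each factor, and define $Z_i$ and $\Psi_i$ as in \eqref{E:Psi}. By part $(i)$ for the nilmanifolds $\T\times X_i$, the averages in question converge to $\prod_i\int\Psi_i\,dm_{Z_i}$. We saw in Section~\ref{SS:main} that the $i$-th factor equals $\lim_N\E_{n\le N}F_i(b_i^nx_i)$.
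\end{proof}

\begin{thebibliography}{BKQW}

\bibitem[Bo81]{Bo81} M. Boshernitzan, An extension of Hardy's class $L$ of ``orders of infinity'', \emph{J. Anal. Math.} \textbf{39} (1981), 235--255.

\bibitem[Bo94]{Bo94} M. Boshernitzan, Uniform distribution and Hardy fields, \emph{J. Anal. Math.} \textbf{62} (1994), 225--240.

\bibitem[BKQW]{BKQW} M. Boshernitzan, G. Kolesnik, A. Quas, M. Wierdl, Ergodic averaging sequences, \emph{J. Anal. Math.} \textbf{95} (2005), 63--103.

\bibitem[Fr09]{Fr09} N. Frantzikinakis, Equidistribution of sparse sequences on nilmanifolds, \emph{J. Anal. Math.} \textbf{109} (2009), 353--395; arXiv:0810.4661.

\bibitem[Fr10]{Fr10} N. Frantzikinakis, Multiple recurrence and convergence for Hardy sequences of polynomial growth, \emph{J. Anal. Math.} \textbf{112} (2010), 79--135.

\bibitem[Fr22]{Fr22} N. Frantzikinakis, Furstenberg systems of Hardy field sequences and applications, arXiv:2007.02917.

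\bibitem[GT]{GT} B. Green, T. Tao, The quantitative behaviour of polynomial orbits on nilmanifolds, \emph{Ann. of Math.} \textbf{175} (2012), 465--540.

\bibitem[HK]{HK} B. Host, B. Kra, \emph{Nilpotent structures in ergodic theory}, Amer. Math. Soc., 2018.

\bibitem[Le]{Le} A. Leibman, Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold, \emph{Ergodic Theory Dynam. Systems} \textbf{25} (2005), 201--213.

\bibitem[Les]{Les} E. Lesigne, Sur une nil-vari\'et\'e, les parties minimales associ\'ees \`a une translation sont uniquement ergodiques, \emph{Ergodic Theory Dynam. Systems} \textbf{11} (1991), 379--391.

\bibitem[Rag]{Rag} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Ra]{Ra} M. Ratner, Raghunathan's topological conjecture and distributions of unipotent flows, \emph{Duke Math. J.} \textbf{63} (1991), 235--280.

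\bibitem[Re]{Re} M. Reilly, A criterion for weighted uniform distribution along functions from a Hardy field, arXiv:2606.08040.

\bibitem[Ri]{Ri} F. K. Richter, Uniform distribution in nilmanifolds along functions from a Hardy field, arXiv:2006.02028.

\bibitem[Ts1]{Ts1} K. Tsinas, Joint ergodicity of Hardy field sequences, arXiv:2109.07941.

\bibitem[Ts2]{Ts2} K. Tsinas, Pointwise convergence in nilmanifolds along smooth functions of polynomial growth, arXiv:2203.11609.

\end{thebibliography}

\end{document}
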